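\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\sR}{R^{1/2}}
\newcommand{\Tr}{T_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title[The Periodic Toda Lattice under $\ell^2$ Perturbations]{Long-Time Asymptotics of the Periodic Toda Lattice under Square Summable Perturbations}
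\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of a periodic, or more generally finite-gap, Toda lattice under an arbitrary square summable perturbation. No moment, smallness, or spectral condition is imposed. Off a set of sites of density zero, the solution approaches an explicit modulated lattice.

The phase of this lattice has two parts. One is a regularization of the Abelian integral found by Kamvissis and Teschl for short-range data. The other consists of $2g+2$ travelling waves, one for each band edge, given by a formula of d'Alembert type. These waves can be unbounded, and the phase is in general not a function of $n/t$. We also show that the exceptional set cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Zabusky and Kruskal \cite{ZK} one expects a localized disturbance of a constant solution of a soliton equation to break up into solitons and radiation. On a periodic background both leave a permanent trace, because they shift the phase of the background as they pass. This shift is known for rapidly decaying disturbances. We compute it for the Toda lattice when the disturbance is only square summable.

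On a constant background the Toda asymptotics were proved by Kamvissis \cite{Ka} and by Kr\"uger and Teschl \cite{KrT1}, using the steepest descent method of Deift and Zhou \cite{DZ}. The recent work \cite{LYZ} requires three finite moments. Finite-gap backgrounds were treated by Kamvissis and Teschl \cite{KT}, whose leading term requires three moments, or one moment and a H\"older continuous reflection coefficient. Finitely many solitons were added in \cite{KrT}; see \cite{MLT}, \cite{FLY} for other equations. For square summable perturbations the spectral theory is well developed \cite{DK}, \cite{Ki}, \cite{KS}, \cite{DKS}, \cite{Yu}, but we know of no formula for the limiting lattice. The closest dynamical results concern cnoidal waves of the KdV equation. Rodrigues \cite{Ro} describes the linearized flow by modulation equations, and Bukieda and de Rijk \cite{BR} prove nonlinear stability up to a phase modulation.

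The integral in \cite{KT} can diverge at the band edges for such data, and renormalizing it is not enough. The tails of the perturbation excite long waves, which carry little energy but a large phase. We show that for all times they are transported with the characteristic velocities of the Whitham system \cite{FFM}, \cite{BK}.

In Flaschka's variables the Toda lattice reads
\begin{equation}
\dot b(n,t)=2\big(a(n,t)^2-a(n-1,t)^2\big),\quad
\dot a(n,t)=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\end{equation}
with $a>0$. The particle positions $X(n,t)$ are defined by $a(n)=\frac12\E^{-(X(n+1)-X(n))/2}$, $b=-\frac12\dot X$, and $X(0,0)=0$. The Lax operator is
\[
(H(t)u)(n)=a(n,t)u(n+1)+a(n-1,t)u(n-1)+b(n,t)u(n).
\]
We write $H=H(0)$, and $H(n,t)$ for the operator with coefficients $a(n+\cdot,t)$, $b(n+\cdot,t)$. Jacobi operators are compared in the metric
\[
\dist(K,K')=\sum_m2^{-|m|}\big(|a(m)-a'(m)|+|b(m)-b'(m)|\big).
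\]
A subscript $q$ refers to a finite-gap solution $(a_q,b_q)$ with spectrum $E=\bigcup_{j=0}^g[E_{2j},E_{2j+1}]$, $g\ge0$. Our only hypothesis is
\begin{equation}\label{decay}
\sum_{n\in\Z}\big(|a(n,0)-a_q(n,0)|^2+|b(n,0)-b_q(n,0)|^2\big)<\infty .
\end{equation}
A \emph{gap} is one of the $g+2$ components of $\R\setminus E$. An \emph{eigenvalue} always means an eigenvalue in a gap. There may be infinitely many.

Let $R(z)=\prod_k(z-E_k)$, with $\sR(z)\sim-z^{g+1}$ at infinity in $\C\setminus E$. We use the differentials
\[
\zeta_\ell=\frac{p_\ell(z)\,dz}{\sR(z)}\quad(0\le\ell\le g),\qquad
\Omega_0=\frac{\tilde p(z)\,dz}{\sR(z)},
\]
where $p_\ell$, $\tilde p$ are real polynomials. For $\ell\ge1$ they are fixed by $\deg p_\ell<g$ and $2\int_{E_{2j-1}}^{E_{2j}}\zeta_\ell=\delta_{j\ell}$. The differentials $\zeta_0=(-z^{-1}+O(z^{-2}))dz$ and $\Omega_0=(-1+O(z^{-2}))dz$ have integral zero over every bounded gap. The velocity function is
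\[
v(x)=-\frac{\tilde p(x)}{p_0(x)}\quad(x\in E),\qquad
v(x)=-\frac{\re\int_{E_0}^x\Omega_0}{\re\int_{E_0}^x\zeta_0}\quad(x\notin E).
\]
It is a decreasing homeomorphism of $\R$ \cite{KrT}. Put $z_\eta=v^{-1}(\eta)$ and $v_k=v(E_k)$. The $v_k$ and the soliton velocities $v(\lambda)$, with $\lambda$ an eigenvalue of $H$, form a countable compact set $\cV$.

An element $J$ of the isospectral torus $\cT$ has Dirichlet data $(\mu_j,\sigma_j)_{j=1}^g$. Set
\[
\cA_\ell(J)=\sum_{j=1}^g\sigma_j\int_{E_{2j-1}}^{\mu_j}\zeta_\ell .
\]
Abel's map $(\cA_1,\dots,\cA_g)$ identifies $\cT$ with $\R^g/\Z^g$, and $\cA_0$ is a continuous real function on $\cT$.

The perturbation enters through two objects. For a Jacobi operator $K$ let
\[
G(z,n)=(K-z)^{-1}(n,n),\qquad h(z,n)=2a(n)(K-z)^{-1}(n,n+1)-1 .
\]
The first object is the sequence of real polynomials $W_n$, $n\in\Z$, defined by $W_0=0$ and
\begin{equation}\label{defW}
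\frac{W_{n+1}(z)-W_n(z)}{\sR(z)}=h_q(z,n)\log\frac{a(n)}{a_q(n)}+G_q(z,n+1)\,(b-b_q)(n+1),
\end{equation}
where everything is taken at $t=0$. The second is a regularized transmission coefficient. Keep the perturbation of $a(n)$ and $b(n+1)$ only for $-N\le n<N$, and let $T_N$ be the transmission coefficient of the resulting operator $H^{[N]}$. We will see that
\begin{equation}\label{defT}
\log\Tr=\lim_{N\to\infty}\Big(\log T_N+\frac{W_N-W_{-N}}{\sR}\Big)
\end{equation}
exists in the upper half-plane $\C_+$, the logarithms being real at infinity. For real $x$ with $v(x)\notin\cV$ put
\begin{equation}\label{defDelta}
\Delta_\ell(x)=\frac2\pi\Big(\im\int_{-\infty}^x\log\Tr\;\zeta_\ell-\arg\Tr(x)\int_{E(x)}^x\zeta_\ell\Big),
\end{equation}
and put $\Delta_\ell(x)=0$ otherwise. The first path of integration runs in $\C_+$. The second term is present only if $x$ lies in a gap, and $E(x)$ is then a fixed finite endpoint of that gap.

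The phase shift is
\begin{equation}\label{defdelta}
\delta_\ell(n,t)=\Delta_\ell(z_{n/t})-2\sum_{k=0}^{2g+1}\frac{p_\ell(E_k)}{R'(E_k)}\,W_{\lfloor n-v_kt\rfloor}(E_k),
\end{equation}
and the limiting lattice $J_l(n,t)\in\cT$, $X_l(n,t)\in\R$ is defined by
\begin{equation}\label{limlat}
\begin{aligned}
\cA_\ell(J_l(n,t))&=\cA_\ell(H_q(n,t))+\delta_\ell(n,t)\pmod 1,\qquad 1\le\ell\le g,\\
X_l(n,t)&=X_q(n,t)+\delta_0(n,t)+\cA_0(H_q(n,t))-\cA_0(J_l(n,t)).
\end{aligned}
\end{equation}

\begin{theorem}\label{thmMain}
Assume \eqref{decay} and put
\[
\err(n,t)=\dist\big(H(n,t),J_l(n,t)\big)+|X(n,t)-X_l(n,t)|.
\]
For every $C>0$ there are sets $\mathcal N(t)\subset\Z$ with $o(t)$ elements such that
\[
\sup_{|n|\le Ct,\ n\notin\mathcal N(t)}\err(n,t)\to0\qquad(t\to\infty).
\]
\end{theorem}

The proof is completed in Section~\ref{secProof}.

\begin{remark}\rm
(i) For short-range data the limits $W_{\pm\infty}$ exist, and the transmission coefficient is given by $\log T=\log\Tr-(W_\infty-W_{-\infty})/\sR$. For $\ell\ge1$ the sum in \eqref{defdelta} then supplies exactly the residues which turn $\Tr$ into $T$ in \eqref{defDelta}. Without eigenvalues one is left with
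\[
\frac1{\pi\I}\int_{E\cap(-\infty,z_{n/t})}\log|T|^2\,\zeta_\ell ,
\]
the phase shift of \cite{KT}. For such data our proof needs no exceptional set as long as $n/t$ stays away from $\cV$ (Remark~\ref{remSz}).

(ii) The theorem has content even for $g=0$. For $E=[-1,1]$ it says that every solution of finite energy satisfies, off $\mathcal N(t)$ and with $n_\pm=\lfloor n\pm t\rfloor$,
\[
X(n,t)=\frac{X(n_+,0)+X(n_-,0)}2+\frac12\sum_{n_-<m\le n_+}\dot X(m,0)+\Delta_0(z_{n/t})+o(1).
\]
This is d'Alembert's formula with a self-similar nonlinear correction.

(iii) Perturb a periodic background by adding $c\,n^{-\alpha}$ to $b_q(n,0)$ for $n\ge1$, where $\frac12<\alpha<1$. The mean of $\sR G_q$ over a period is $p_0$. Hence, for $n/t$ in compact sets disjoint from $\cV$,
\[
\delta_\ell(n,t)=-\frac{2c\,t^{1-\alpha}}{1-\alpha}\sum_k\frac{p_\ell(E_k)p_0(E_k)}{R'(E_k)}\Big(\frac nt-v_k\Big)_+^{1-\alpha}+O(1).
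\]
So the phase shift can keep winding around the torus along a ray.

(iv) For every $p>2$ there are $\ell^p$ perturbations without absolutely continuous spectrum \cite{Si}. A description by a transmission coefficient therefore stops at $\ell^2$.
\end{remark}

The exceptional set is needed, even far from all critical rays.

\begin{theorem}\label{thmSharp}
For every periodic background with $g\ge1$ there are a perturbation satisfying \eqref{decay} and a compact interval $I$ disjoint from $\cV$ such that $\sup_{n/t\in I}\err(n,t)\not\to0$.
\end{theorem}

We do not use a Riemann--Hilbert problem. As in \cite{KT}, the phase comes from the single-valuedness of a scalar function on the spectral curve. We find the boundary values of its logarithm as distributions. Away from the band edges this is done by weak compactness in Hardy spaces. At each edge a point mass remains, and the main step is a transport equation for these masses.

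Several tools are borrowed. Subtracting the first order term from $\log T$ goes back to \cite{DK}, \cite{Ki}, \cite{DS}, and passing to the limit in a sum rule by semicontinuity to \cite{KS}. Square summability of the distance to $\cT$ is the subject of \cite{DKS}, \cite{Yu}; we give a separate proof because we need it uniformly in time. Hardy space methods in scattering theory appear in \cite{VY}. For reflectionless limit points and the invariance of $|T|$ see \cite{Re1}, \cite{Ko}, \cite{Re2}.

\section{Weyl solutions and finite-gap solutions}\label{secWeyl}

We write $z=x+\I y$ and $\nabla u(n)=u(n+1)-u(n)$. Values on $\R$ are limits from $\C_+$. A family of holomorphic functions on $\C_+$ is \emph{tempered} if it is uniformly $O(y^{-N})$ on bounded sets, for some $N$. For such a function and a real test function $f$ we put
\[
\bv Ff=\lim_{y\downarrow0}\frac1\pi\int f(x)\im F(x+\I y)\,dx .
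\]
The standard facts (A1)--(A4) used below are listed in Appendix~\ref{secA}. For the material on Jacobi operators see \cite[Chaps.~2, 8, 9, 12, 13]{Te}.

Let $u_\pm(z,n)$ solve $Ku=zu$ and be square summable near $\pm\infty$. The functions $m_\pm(z,n)=\mp a(n)u_\pm(n+1)/u_\pm(n)$ are Herglotz, and
\[
G=\frac{-1}{m_++m_-},\quad h=G\,(m_--m_+),\quad G\,m_+m_-=-a(n)^2G(z,n+1).
\]
The vectors $\mathbf u_\pm=u_\pm\cdot(1,\mp m_\pm)^\top$ are eigenvectors, with eigenvalues $\pm1$, of
\[
M(z,n)=\begin{pmatrix}-h(z,n)&2G(z,n)\\-2a(n)^2G(z,n+1)&h(z,n)\end{pmatrix}.
\]
Along a Toda solution we can choose $u_\pm$ so that $u_\pm(z,0,0)=1$, $\mathbf u_\pm(n+1)=A\mathbf u_\pm(n)$ and $\dot{\mathbf u}_\pm=B\mathbf u_\pm$, where
\[
A=\frac1{a(n)}\begin{pmatrix}0&1\\-a(n)^2&z-b(n+1)\end{pmatrix},\qquad
B=\begin{pmatrix}b(n)-z&2\\-2a(n)^2&z-b(n)\end{pmatrix}.
\]
A superscript $0$ denotes evaluation at $(n,t)=(0,0)$. The Wronskian is constant, so $u_+u_-=G/G^0$.

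Our basic function is
\[
\Phi(z,n,t)=\log u_+-\log u_- ,
\]
with logarithms that are real for large $z>0$. It satisfies
\begin{equation}\label{dPhi}
\nabla\Phi=\log(-m_+/m_-),\qquad\dot\Phi=-2(m_++m_-).
\end{equation}
Expanding at infinity gives $\Phi=-2n\log(2z)-2tz-X(n,t)+O(z^{-1})$. Hence $\Psi=\Phi-\Phi_q$ is holomorphic at infinity and real for large real $z$, and
\begin{equation}\label{Psiinf}
\Psi(\infty,n,t)=X_q(n,t)-X(n,t).
\end{equation}
For fixed $(n,t)$ and bounded $z$, both $|u_\pm|$ and $1/|u_\pm|$ are at most $C(1+|m_\pm^0|+|m_\pm|)$. By (A3) and M.~Riesz's theorem, $\Phi$ attains its boundary values in $L^p_{\rm loc}$ for every $p<\infty$.

Let $s$ be a parameter, possibly $z$ itself, and put $\Gamma_s=-G\,\partial_s(m_+-m_-)$. With $U=(\mathbf u_+,\mathbf u_-)$ and $\sigma_3=\mathrm{diag}(1,-1)$ one computes $\partial_s\Phi+\Gamma_s=\tr(\sigma_3U^{-1}\partial_sU)$. Since $M=U\sigma_3U^{-1}$,
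\begin{equation}\label{var}
\nabla(\partial_s\Phi+\Gamma_s)=\tr(MA^{-1}\partial_sA),\qquad
\partial_t(\partial_s\Phi+\Gamma_s)=\tr(M\partial_sB).
\end{equation}
For $s=z$ we write $\Gamma=\Gamma_z$ and $\Xi=\partial_z\Phi+\Gamma$. Then
\begin{equation}\label{dXi}
\nabla\Xi=\tr(MA^{-1}A_z)=2G(z,n+1),\qquad\dot\Xi=\tr(MB_z)=2h(z,n).
\end{equation}

For real $z$ the matrices $A$, $B$ are real, so $|u_\pm|^2\im m_\pm$ does not depend on $(n,t)$. Consequently $\rho_\pm=2|G|\im m_\pm$ satisfy, almost everywhere,
\begin{equation}\label{rho}
\rho_++\rho_-\le2,\qquad\rho_\pm=\rho_\pm^0\,\E^{\mp\re\Phi}.
\end{equation}
Thus $|T|^2:=\rho_+\rho_-\le1$ is independent of $(n,t)$. It is defined for every Jacobi operator, and for short-range data it has its usual meaning.

The torus $\cT$ consists of the $J$ with $\sigma(J)\subset E$ and $\re G(x,n)=0$ for all $n$ and almost every $x\in E$. Equivalently, $P_J=\sR M(\cdot,0)$ is a real matrix polynomial. In this case $\rho_\pm=1$ on $E$, and
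\begin{equation}\label{PJ}
(P_J)_{12}=2\prod_j(z-\mu_j),\qquad(P_J)_{11}(\mu_j)=-\sigma_j\sR(\mu_j).
\end{equation}
Here $\mu_j\in[E_{2j-1},E_{2j}]$, and for an interior point $\sigma_j=\pm1$ means that $m_\pm$ has a pole there. Put $s_J=\sum_j\sigma_j\mathbf 1_{(E_{2j-1},\mu_j)}$. The function $\sR\Gamma=-P_{12}(P_{11}/P_{12})'$ is real and rational, with residues $P_{11}(\mu_j)$. Therefore
\begin{equation}\label{GammaJ}
\bv{\sR\Gamma_J}f=\sum_j\sigma_j\sR(\mu_j)f(\mu_j)=\int s_J\,(\sR f)'\,dx .
\end{equation}

\section{The regularized transmission coefficient and a sum rule}\label{secT}

Given an operator $K$ and real sequences $(\alpha,\beta)\in\ell^2$, let $K_s$, $0\le s\le1$, have coefficients $a(n)\E^{s\alpha(n)}$ and $b(n+1)+s\beta(n)$. Then
\[
F_n(z;K_s):=\alpha(n)h_s(z,n)+\beta(n)G_s(z,n+1)=-\tfrac12\tr(MA^{-1}\partial_sA).
\]
The resolvent identity in the Hilbert--Schmidt norm and the Cauchy--Schwarz inequality give
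\begin{equation}\label{quad}
\sum_n|F_n(z;K_s)-F_n(z;K)|\le C\|(\alpha,\beta)\|^2(y^{-1}+y^{-2}).
\end{equation}
Here $C$ depends only on bounds for $\|K\|$ and $\|(\alpha,\beta)\|$, and $y$ may be replaced by $|z|$ for large $|z|$.

Suppose $(\alpha,\beta)$ is finitely supported, and let $F=\int_0^1\sum_nF_n(\cdot;K_s)\,ds$. Since $\sum_nF_n=\tr(\partial_sK_s(K_s-z)^{-1})-\sum_n\alpha(n)$, the function $\E^F$ is a positive multiple of the perturbation determinant of $(K_1,K)$. So $\xi=\frac1\pi\im F$ is the bounded spectral shift function.

Normalize the Weyl solutions of $K_s$ to be independent of $s$ near $\pm\infty$. The logarithmic $s$-derivative of their Wronskian is $-\frac12\sum_n\tr(MA^{-1}\partial_sA)$. Hence $\E^F$ is also the ratio of the Wronskians for $K_1$ and $K$. The quantities $|u_\pm|^2\im m_\pm$ do not change with $s$, so
\begin{equation}\label{TT}
|T_K|=|T_{K_1}|\,\E^{\re F}\quad\text{a.e. on }\R .
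\end{equation}

\begin{lemma}\label{lemInit}
The limit \eqref{defT} exists. Put $L=-\log\Tr$. There are tempered functions $\Lambda_\pm$, holomorphic and zero at infinity and real for large real $z$, such that $\Lambda_--\Lambda_+=2L$ and
\[
\Psi(\cdot,n,0)+2W_n/\sR\to\Lambda_\pm\qquad(n\to\pm\infty)
\]
pointwise in $\C_+$. The family on the left is tempered.
\end{lemma}

\begin{proof}
Take $K=H_q$ and $K_1=H$. Then $F_n(\cdot;H_q)=\nabla W_n/\sR$. Let
\[
\tilde F_n=\int_0^1\big(F_n(\cdot;K_s)-F_n(\cdot;H_q)\big)ds .
\]
For the truncated perturbation we have $F=-\log T_N$. The truncations converge in the Hilbert--Schmidt norm, so \eqref{defT} holds with $L=\sum_{n\in\Z}\tilde F_n$.

Now sum \eqref{var} between $0$ and $n$ and integrate over $s$. The family $\Gamma_s(\cdot,n)$ is tempered. It tends to zero pointwise as $|n|\to\infty$, because the shifts of $\partial_sK_s$ tend to zero coefficientwise and the resolvent kernels decay exponentially. By \eqref{quad} the claim holds with
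\[
\Lambda_+=\int_0^1\Gamma_s(\cdot,0)\,ds-2\sum_{n\ge0}\tilde F_n,\qquad
\Lambda_-=\int_0^1\Gamma_s(\cdot,0)\,ds+2\sum_{n<0}\tilde F_n .\qedhere
\]
\end{proof}

Choose a point $c_j\notin\sigma(H)$ in each gap and put $\varrho=\sR\prod_{j=0}^{g+1}(z-c_j)$. Then $\varrho=\I|\varrho|$ on $E$. In the $j$-th gap $\varrho$ is positive to the left of $c_j$ and negative to the right. For an operator $K$ with essential spectrum $E$ and $c_j\notin\sigma(K)$ define
\[
\tau_K(x)=\begin{cases}-\log|T_K(x)|,&x\in E,\\
\pi\,\#\{\text{eigenvalues between $x$ and $c_j$}\},&x\text{ in the $j$-th gap.}\end{cases}
\]
This function is nonnegative, and $\tau=\tau_{H(t)}$ does not depend on $t$.

Let $\tau_K<\infty$ a.e., let $(\alpha,\beta)$ be finitely supported, and let $c_j\notin\sigma(K_1)$. In a gap $\xi$ drops by one at the eigenvalues of $K_1$ and rises by one at those of $K$. We compute $\bv{\varrho F}f$ once from this and \eqref{TT}, and once from \eqref{quad}:
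\begin{multline}\label{sumrule}
\frac1\pi\int f|\varrho|(\tau_{K_1}-\tau_K)\,dx+\sum_j\xi(c_j)\int_{\text{gap }j}f\varrho\,dx\\
=\sum_n\bv{\varrho F_n(\cdot;K)}f+O\big(\|(\alpha,\beta)\|^2\|f\|_{C^3}\big).
\end{multline}

\begin{lemma}\label{lemSum}
We have $\varrho\tau\in L^1_{\rm loc}(\R)$ and $\inf_{n,t}a(n,t)>0$.
\end{lemma}

\begin{proof}
Use \eqref{sumrule} with $K=H_q$, $K_1=H^{[N]}$ and $f\ge0$. Here $\tau_K=0$, and the sum on the right vanishes because $\varrho F_n(\cdot;H_q)$ is a real polynomial. Since $H^{[N]}\to H$ in norm, $\xi(c_j)$ is constant for large $N$. Thus $\int f|\varrho|\tau_{H^{[N]}}$ is bounded. Let $N\to\infty$, using Fatou's lemma in the gaps and (A3) on $E$. This proves the first claim.

Next, $|T|^2\le4|G^2m_+m_-|=4a(n,t)^2|G(x,n)G(x,n+1)|$. Kolmogorov's inequality gives $0<\int_E|T|^{1/2}dx\le Ca(n,t)^{1/2}$.
\end{proof}

Hence all $H(n,t)$, and all of $\cT$, lie in a compact set $\cK=\{K:\|K\|\le\|H\|,\ a\ge a_0\}$ with $a_0>0$.

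The next lemma is a version of Glaeser's inequality: a nonnegative function with bounded Hessian controls the square of its gradient.

\begin{lemma}\label{lemGrad}
Let $I'\Subset I$ be bounded open intervals, let $\tau_K<\infty$ a.e., and put $\mathcal E=\int_I|\varrho|\tau_K\,dx$. Then for $f\in C_c^\infty(I')$
\[
\Big(\sum_n\big|\bv{\sR M_K(\cdot,n)}f\big|^2\Big)^{1/2}\le C(\mathcal E+\mathcal E^{1/2})\|f\|_{C^3}.
\]
The constant depends on $K$ only through an upper bound for $\|K\|$ and a lower bound for the distances from the $c_j$ to $\sigma(K)$.
\end{lemma}

\begin{proof}
Let $0\le f\in C_c^\infty(I)$ with $\|f\|_{C^3}\le1$. Let $(\alpha,\beta)$ be finitely supported, of norm $\eps\le\eps_0$. For small $\eps_0$ no $K_s$ has spectrum at $c_j$, so $\xi(c_j)=0$. Since $\tau_{K_1}\ge0$, \eqref{sumrule} yields
\[
\sum_n\big(\alpha(n)\bv{\varrho h(\cdot,n)}f+\beta(n)\bv{\varrho G(\cdot,n+1)}f\big)\ge-\mathcal E-C\eps^2 .
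\]
By duality the $\ell^2$ norm of $\bv{\varrho M}f$ is at most $C(\mathcal E/\eps+\eps)$. Optimize over $\eps\le\eps_0$.

A general $f\in C_c^\infty(I')$ is a difference of two nonnegative functions in $C_c^\infty(I)$ of comparable norm. Finally, $\bv{\sR M}\cdot$ vanishes near each $c_j$, so the factor $\prod(z-c_j)$ can be absorbed in $f$.
\end{proof}

By (A1) we can write
\begin{equation}\label{PD}
\sR M=P+D,\qquad D(z)=\bv{\sR M}{(\cdot-z)^{-1}},
\end{equation}
where $P$ is the polynomial part at infinity. The coefficients of $P$ are polynomials in finitely many $a(n+m)$, $b(n+m)$. Apply Lemma~\ref{lemGrad} to $K=H(t)$. It shows that the $\ell^2(\Z)$-valued functions $D(z,\cdot,t)$ are tempered, and bounded on $|z|=\|H\|+1$, uniformly in $t$. Lemma~\ref{lemTorus} then gives $J_{n,t}\in\cT$ and numbers $d(n,t)$ such that
\begin{equation}\label{dl2}
\begin{gathered}
|a(n+m,t)-a_{J_{n,t}}(m)|+|b(n+m,t)-b_{J_{n,t}}(m)|\le C_m\,d(n,t),\\
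\sup_t\sum_nd(n,t)^2<\infty .
\end{gathered}
\end{equation}

\section{The stationary phase point and limits along rays}\label{secRay}

In this section $(n_\nu,t_\nu)$ is a sequence of one of two kinds. Either $t_\nu\to\infty$ and $n_\nu/t_\nu\to\eta\in\R$, or $t_\nu=0$ and $n_\nu\to\eta=\pm\infty$. In the second case $z_\eta=\mp\infty$. We assume that $z_\eta$ is not an eigenvalue, and that
\[
H_\nu:=H(n_\nu,t_\nu)\to J,\qquad H_q(n_\nu,t_\nu)\to J_q\qquad\text{in }\cK .
\]
An index $\nu$ denotes evaluation at $(n_\nu,t_\nu)$. Put $r_\nu=|n_\nu|+t_\nu$ and $(\hat n,\hat t)=\lim(n_\nu,t_\nu)/r_\nu$. We pass to subsequences freely, since the conclusions will not depend on them.

Write $K_>$ for the restriction of $K$ to the sites $m\ge1$. In a gap $u_+^\nu$ is real and meromorphic. Up to cancellation, it has simple zeros at the eigenvalues of $H_{\nu,>}$ and simple poles at those of $H_>$. Moreover
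\begin{equation}\label{ImPhi}
\im\Phi_\nu=2\arg u_+^\nu-\arg G^\nu+\arg G^0 .
\end{equation}
In any subinterval of a gap, $H_{\nu,>}$ has at most two more eigenvalues than $H$. Together with \eqref{rho} this gives
\begin{equation}\label{dom}
\begin{aligned}
|\re\Phi_\nu|+|\log\rho^\nu_\pm|&\le C(1+\tau)&&\text{on }E,\\
|\im\Phi_\nu(x)-\im\Phi_\nu(x')|&\le C(1+\tau(x)+\tau(x'))&&\text{within each gap.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lemTheta}
The family $\Phi_\nu/r_\nu$ is tempered. Every limit point $\Theta$ satisfies $d\Theta=2(\hat n\zeta_0+\hat t\,\Omega_0)$ and $\re\Theta=0$ on $E$.
\end{lemma}

\begin{proof}
Temperedness follows from \eqref{dPhi}. By \eqref{dom} and (A1), $\Theta$ continues across $\R\setminus\{E_k\}$. Its real part vanishes on the bands, and its imaginary part is constant in each gap. So $\sR\Theta'$ extends by reflection to $\C\setminus\{E_k\}$.

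Since $\Theta'=\lim\Xi_\nu/r_\nu$, \eqref{dXi} gives $|\Theta'|\le C(1+y^{-1})$ and $\Theta'=-2\hat t-2\hat n/z+O(z^{-2})$. By (A2), applied on small discs, $\sR\Theta'=O(|z-E_k|^{-1/2})$. The singularities are therefore removable. Thus $d\Theta-2(\hat n\zeta_0+\hat t\,\Omega_0)$ is a combination of $\zeta_1,\dots,\zeta_g$. Its gap integrals vanish, so it is zero.
\end{proof}

Recall that $p_0/(\I\sR)>0$ inside the bands and that $\re\int_{E_0}^x\zeta_0<0$ in the gaps. Hence for $x>z_\eta$
\begin{equation}\label{signs}
\Theta'(x)/\I>0\ \text{ inside the bands},\qquad\re\Theta(x)<0\ \text{ in the gaps}.
\end{equation}
Both signs are reversed for $x<z_\eta$.

\begin{lemma}\label{lemProp}
{\rm(i)} Weakly in $L^1(|\varrho|dx)$, we have $\log\rho_+^\nu\to0$ on $E\cap(z_\eta,\infty)$ and $\log\rho_-^\nu\to0$ on $E\cap(-\infty,z_\eta)$.

{\rm(ii)} Let $\psi_\lambda(\cdot,t)$ be a normalized eigenvector of $H(t)$. Then $\sum_{m>n_\nu}\psi_\lambda(m,t_\nu)^2$ tends to $0$ if $\lambda>z_\eta$ and to $1$ if $\lambda<z_\eta$.

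{\rm(iii)} $J\in\cT$.
\end{lemma}

\begin{proof}
We treat the right of $z_\eta$. On the left one exchanges $u_+$ and $u_-$.

(i) Let $I\subset(z_\eta,\infty)$ be a compact interval inside a band. Expand $\overline{\mathbf u_+}$ in the basis $\mathbf u_\pm$. The coefficients do not depend on $(n,t)$ and can be computed at $(0,0)$. For $\psi_\pm=\sqrt{G^\nu}\,\E^{\pm\Phi_\nu/2}=\sqrt{G^0}\,u_\pm^\nu$ this gives the scattering relation
\[
\overline{\psi_+}=\varkappa\,\psi_+-\I\rho_+^0\,\psi_-\quad\text{on }I,
\]
where $|\varkappa|\le1$ and $\varkappa$ does not depend on $\nu$.

Let $O_\nu$ and $\hat T$ be the outer functions whose moduli are $\E^{\re\Phi_\nu/2}$ and $|T|/2$ on $I$ and $1$ elsewhere, normalized to be $1$ at infinity. By \eqref{rho} we have $|\re\Phi_\nu|\le\log(4/|T|^2)$, so $|\hat TO_\nu^{\pm1}|\le1$ in $\C_+$. Write $\E^{\Phi_\nu/2}=O_\nu\E^{\I\vartheta_\nu}$. Then $\vartheta_\nu$ is real on $I$ and continues across its interior. With $Q_\pm^\nu=\hat T\sqrt{G^\nu}\,O_\nu^{\pm1}$ the relation becomes
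\begin{equation}\label{scat}
\overline{Q_+^\nu}=\frac{\overline{\hat T}}{\hat T}\Big(\varkappa\,\E^{2\I\vartheta_\nu}Q_+^\nu-\I\rho_+^0Q_-^\nu\Big).
\end{equation}

By \eqref{dom} we may assume that $\re\Phi_\nu$ converges weakly in $L^1(I)$. Then $O_\nu\to O$ in $\C_+$, where $O$ is outer and $\log|O|^2$ is that weak limit. By Lemma~\ref{lemTheta} and (A2), $\vartheta_\nu'/r_\nu\to\Theta'/(2\I)$ uniformly near any compact interval $I'$ interior to $I$. So \eqref{signs} gives $\im\vartheta_\nu\ge c\,r_\nu y$ in a fixed rectangle above $I'$.

In this rectangle $Q_\pm^\nu$ and $\E^{2\I\vartheta_\nu}Q_+^\nu$ are bounded by $|G^\nu|^{1/2}$. By (A3) they are uniformly bounded in $L^{3/2}$ on horizontal segments. They converge pointwise to $\hat T\sqrt{G_J}\,O^{\pm1}$ and to $0$. By (A1) their boundary values converge weakly in $L^{3/2}(I')$ to those of the limits. The limit of \eqref{scat} is therefore
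\[
|O|^2=-\I\rho_+^0\,G_J/|G_J| .
\]
Hence $\re G_J=0$ on $I'$, and $\re\Phi_\nu\to\log\rho_+^0$ weakly there. Now \eqref{rho}, \eqref{dom} and Lemma~\ref{lemSum} give (i).

(ii) Let $j\in\{0,1\}$ be the order of the pole of $m_+^0$ at $\lambda$. Then $(z-\lambda)^ju_+(z,m,t)$ is holomorphic near $\lambda$. At $z=\lambda$ it is an eigenvector of $H(t)$. Its norm is constant in $t$, because the Lax evolution is unitary. Off the real axis,
\[
\sum_{m>n_\nu}|u_+(z,m,t_\nu)|^2=|u_+^\nu|^2\,\frac{\im m_+^\nu}y\le\frac C{y^2}|u_+^\nu|^2 .
\]
The logarithm of a sum of squared moduli of holomorphic functions is subharmonic. So $\log\sum_{m>n_\nu}\psi_\lambda(m,t_\nu)^2$ is at most a constant plus the mean of $2\log|u_+^\nu|$ over a small circle about $\lambda$. On this circle $2r_\nu^{-1}\log|u_+^\nu|\to\re\Theta$, and $\log|u_+^\nu|\le Cr_\nu+\log(1+|m_+^0|)$. By Fatou's lemma the mean is at most $r_\nu(\re\Theta(\lambda)+o(1))$. This tends to $-\infty$ by \eqref{signs}.

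(iii) Apply the above to the sequences $(n_\nu+m,t_\nu)$. The proof of (i) gives $\re G_J(x,m)=0$ a.e.\ on $E$. Part (ii) gives $\psi_\lambda(n_\nu+m,t_\nu)\to0$. Hence $f(J)=0$ for all $f\in C_c^\infty(\R\setminus E)$, that is, $\sigma(J)\subset E$.
\end{proof}

Let $\hat H_\nu$ be the operator whose coefficients $a(m)$, $b(m+1)$ are those of $H_\nu$ for $m\ge0$ and those of $J$ for $m<0$. At the origin it has the $m_+$ of $H_\nu$ and the $m_-$ of $J$.

\begin{lemma}\label{lemCount}
For $f\in C_c^\infty(\R\setminus E)$, with sums over the eigenvalues of $H$,
\[
\tr f(H_{\nu,>})\to\tr f(J_>)+\sum_{\lambda<z_\eta}f(\lambda),\qquad
\tr f(\hat H_\nu)\to\sum_{\lambda<z_\eta}f(\lambda).
\]
\end{lemma}

\begin{proof}
Let $(K_\nu,K)$ be $(H_{\nu,>},J_>)$ or $(\hat H_\nu,J)$. By (A4), dominated convergence and $f(J)=0$,
\[
\sum_{m\ge1}\big(f(K_\nu)-f(H_\nu)\big)(m,m)\to\sum_{m\ge1}f(K)(m,m).
\]
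In the same way $\sum_{m\le0}f(\hat H_\nu)(m,m)\to0$. Finally, $\sum_{m\ge1}f(H_\nu)(m,m)\to\sum_{\lambda<z_\eta}f(\lambda)$ by Lemma~\ref{lemProp}(ii).
\end{proof}

We can now find the boundary values of $\Psi_\nu$ away from the band edges. The letter $\kappa$ will denote functions which equal an integer constant on each bounded gap and vanish elsewhere.

\begin{theorem}\label{thmReg}
The distribution $\bv{L/\sR}\cdot$ is a locally integrable function on $\R\setminus\{E_k\}$, and $\xi_L=\frac1\pi\im L$ is integer valued and locally constant on $\R\setminus\sigma(H)$. For $\eta\in\R\setminus\cV$ put
\[
\cD_\eta[\varphi]=\bv{L/\sR}{\varphi\mathbf 1_{(-\infty,z_\eta)}}-\xi_L(z_\eta)\int_{E(z_\eta)}^{z_\eta}\frac{\varphi\,dx}{\sR},
\]
omitting the last term if $z_\eta\in E$. Then there are $\kappa_\nu$ such that
\begin{equation}\label{reg}
\Big\langle\frac{\Psi_\nu-\Lambda_+}{\sR},\varphi\Big\rangle=\int(s_J-s_{J_q}+2\kappa_\nu)\frac{\varphi\,dx}{\sR}+2\cD_\eta[\varphi]+o(1)
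\end{equation}
for every smooth $\varphi$ which vanishes at all $E_k$.
\end{theorem}

\begin{proof}
At first we allow $\eta=\pm\infty$. Let $N_\eta$ be an integer valued function in the gaps which vanishes near $\pm\infty$, drops by one at each eigenvalue below $z_\eta$, and has no other jumps. Take $N_{+\infty}=0$. Put
\[
\theta_\eta=N_\eta\sR\ \text{ in the gaps},\qquad
\theta_\eta=\tfrac1\pi\,\tau\,\mathbf 1_{(-\infty,z_\eta)}\im\sR\ \text{ on }E .
\]

On $E$ we have $\re\Phi_\nu=\log\rho_+^0-\log\rho_+^\nu=\log\rho_+^0+2\tau+\log\rho_-^\nu$. By Lemma~\ref{lemProp} this converges weakly to $\log\rho_+^0+2\tau\mathbf 1_{(-\infty,z_\eta)}$.

In the gaps we use \eqref{ImPhi}. The eigenvalues of $J_>$ are the interior $\mu_j$ with $\sigma_j=1$. In the $j$-th bounded gap $\frac1\pi\arg G^\nu\to\mathbf 1_{(E_{2j-1},\mu_j)}$ almost everywhere, and in the unbounded gaps the limit is a constant independent of $J$. Subtract from $\frac1\pi\im\Phi_\nu$ a suitable even integer in each gap. By Lemma~\ref{lemCount} the result converges almost everywhere to $s_J+2N_\eta$ plus a function which depends only on $H$.

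The same holds for the background, where $\tau=0$. By \eqref{dom} and Lemma~\ref{lemSum} we may integrate, and obtain
\begin{equation}\label{reg0}
\bv{\sR\Psi_\nu}f=\int f\Big(\theta_*+2\theta_\eta+(s_J-s_{J_q}+2\kappa_\nu)\sR\Big)dx+o(1).
\end{equation}
Here $\theta_*\in L^1$ has compact support and is the same for all sequences. No integer constants occur in the unbounded gaps, because $\im\Psi_\nu=0$ near $\pm\infty$.

Apply \eqref{reg0} with $t_\nu=0$ and $n_\nu\to\pm\infty$, where $J=J_q$. Since $W_n$ is a real polynomial, Lemma~\ref{lemInit} shows that the left side tends to $\bv{\sR\Lambda_\pm}f$. Hence
\[
\bv{\sR\Lambda_+}\cdot=\theta_*+2\kappa\sR,\qquad\bv{\sR L}\cdot=\theta_{-\infty}+\kappa'\sR .
\]
This proves the statements about $L$. It also shows $R\,\cD_\eta=\theta_\eta+\kappa''\sR$. Now \eqref{reg} is \eqref{reg0} with $f=\varphi/R$.
\end{proof}

In particular, the harmonic function $\im\int_{-\infty}^zL\,\zeta_\ell$ extends continuously to $\R\setminus\{E_k\}$. So \eqref{defDelta} is well defined and continuous where $v(x)\notin\cV$, and
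\begin{equation}\label{DeltaD}
\Delta_\ell(z_\eta)=-2\cD_\eta[p_\ell].
\end{equation}

\section{The local problems at the band edges}\label{secEdge}

Theorem~\ref{thmReg} leaves one number undetermined at each band edge. Fix $k$ and $\gamma>0$, and let
\[
\Sigma_t=\{n\in\Z:|n-v_kt|\ge\gamma t\}.
\]
We first show that the part of the solution with spectral parameter near $E_k$ leaves this region.

\begin{lemma}\label{lemSmall}
There are an open interval $I_k\ni E_k$ and a bounded nonincreasing function $\eps(t)\to0$ such that, for all $t\ge0$ and $f\in C_c^\infty(I_k)$,
\[
\big\|\bv{\sR M(\cdot,n,t)}f\big\|_{\ell^2(\Sigma_t)}\le\eps(t)\|f\|_{C^5}.
\]
\end{lemma}

\begin{proof}
Let $I$ be an open interval about $E_k$ which contains no other band edge and on which $|v-v_k|<\gamma/2$. Take $I_k\Subset I$, and choose the point $c_j$ of the adjacent gap inside $I$. Boundedness follows from Lemma~\ref{lemGrad}. We prove decay on the right half of $\Sigma_t$; the left half is its mirror image.

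Pick $\eta\in(v_k+\gamma/2,v_k+\gamma)\setminus\cV$, so that $I\subset(z_\eta,\infty)$. By compactness it is enough to consider sequences $t_\nu\to\infty$, $n_\nu=\lfloor\eta t_\nu\rfloor$ as in Section~\ref{secRay}. We claim that
\begin{equation}\label{Ehat}
\int_I|\varrho|\,\tau_{\hat H_\nu}\,dx\to0 .
\end{equation}
Let $\hat G^\nu$ be the Green function of $\hat H_\nu$ at the origin. Since $J$ has $\rho_-=1$ on $E$,
\[
-2\tau_{\hat H_\nu}=\log\rho_+^\nu+\log\frac{|\hat G^\nu|^2}{|G^\nu||G_J|}\quad\text{on }E .
\]
This tends weakly to zero on $E\cap I$, by Lemma~\ref{lemProp}(i) and (A3). In the gap $\tau_{\hat H_\nu}\le\tau+C$ by interlacing, and $\tau_{\hat H_\nu}\to0$ pointwise on $I\setminus E$ by Lemma~\ref{lemCount}. This proves \eqref{Ehat}.

Lemma~\ref{lemCount} also shows that all the points $c_j$ stay away from $\sigma(\hat H_\nu)$. So Lemma~\ref{lemGrad} gives the required estimate with $\hat H_\nu$ in place of $H_\nu$.

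For $m\ge0$ the difference $M_{\hat H_\nu}(z,m)-M_{H_\nu}(z,m)$ is $O(y^{-3}(1+m)^{-2})$ by (A4). It tends to zero for fixed $z$ and $m$, since both operators converge to $J$. By (A1) its contribution in $\ell^2(m\ge0)$ is $o(1)\|f\|_{C^5}$.
\end{proof}

Shrink $I_k$ so that it lies in the disc of Lemma~\ref{lemCob}. Fix $f_k\in C_c^\infty(I_k)$ with $f_k(E_k)=2/R'(E_k)$ and put
\[
Y_k(n,t)=\bv{\sR\,\Xi(\cdot,n,t)}{f_k}.
\]

\begin{lemma}\label{lemEq}
There are real functions $Z_1$, $Z_2$, $Q$ of $(n,t)$ such that
\begin{equation}\label{transp}
\dot Y_k+v_k\nabla Y_k=\dot Z_1+\nabla Z_2+Q
\end{equation}
and
\[
\big\||\nabla Y_k|+|Z_1|+|Z_2|\big\|_{\ell^2(\Sigma_t)}+\|Q\|_{\ell^1(\Sigma_t)}\le C\eps(t).
\]
\end{lemma}

\begin{proof}
For a matrix function $S(n,t)$ write
\[
\nabla_AS=A^{-1}S(n+1)A-S,\qquad\nabla_BS=\dot S-[B,S].
\]
Since $M(n+1)=AMA^{-1}$ and $\dot M=[B,M]$, we have
\[
\tr(M\nabla_AS)=\nabla\tr(MS),\qquad\tr(M\nabla_BS)=\partial_t\tr(MS).
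\]

Take $S_1$, $S_2$, $\lambda$ from Lemma~\ref{lemCob}. By Lemma~\ref{lemTorus} the $S_i$ are smooth functions of $P_J$. Extend them to all $P$ by a tubular neighborhood and a cutoff, and evaluate them at $P(\cdot,n,t)$. This defines a remainder $\mathcal R$ by
\begin{equation}\label{cob2}
B_z+v_kA^{-1}A_z=\nabla_BS_1+\nabla_AS_2+\lambda P+\mathcal R .
\end{equation}
The remainder is holomorphic in $z$ near $I_k$ and real for real $z$. It is a smooth function of finitely many coefficients of $H(n,t)$, and it vanishes on $\cT$. By \eqref{dl2} it is bounded in $\ell^2(\Z)$, uniformly in $z$ and $t$.

Multiply \eqref{cob2} by $\sR M$, take the trace, and pair with $f_k$. By \eqref{dXi} this gives \eqref{transp} with
\[
Z_i=\bv{\tr(\sR MS_i)}{f_k},\qquad Q=\bv{\tr\big(\sR M(\lambda P+\mathcal R)\big)}{f_k}.
\]

Choose $\chi\in C_c^\infty(I_k)$ equal to $1$ near the support of $f_k$. Split $D=D_1+D_2$, where $D_1(z)=\bv{\sR M}{\chi/(\cdot-z)}$. By Lemma~\ref{lemSmall},
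\[
\|D_1(z,\cdot,t)\|_{\ell^2(\Sigma_t)}\le C\eps(t)y^{-6}.
\]
Near the support of $f_k$, both $P$ and $D_2$ are holomorphic and real on the real axis. Terms of this kind do not contribute to the pairing. So $\sR M$ can be replaced by $D_1$ in $Z_i$ and in $\nabla Y_k$, and (A1) gives their bounds.

For $Q$ we use $(P+D)^2=R$ in the form
\[
2\tr\big((P+D)P\big)=2R+\tr P^2-\tr D^2 .
\]
Dropping the real holomorphic terms once more, we find
\[
Q=\big\langle\tr(D_1\mathcal R)-\tfrac\lambda2\tr\big(D_1(D+D_2)\big),\,f_k\big\rangle .
\]
Each term is the product of $D_1$ and a factor which is tempered in $\ell^2(\Sigma_t)$, uniformly in $t$. The Cauchy--Schwarz inequality and (A1) finish the proof.
\end{proof}

\begin{theorem}\label{thmTrans}
For every $C>0$,
\[
\sum_{|n|\le Ct,\ |n-v_kt|\ge2\gamma t}\big|Y_k(n,t)-Y_k(\lfloor n-v_kt\rfloor,0)\big|=o(t).
\]
\end{theorem}

\begin{proof}
Take $\phi\in C_c^\infty(\R)$ with $\sum_m\phi(x+m)=1$. Let $r=\lceil\sqrt t\,\rceil$ and $\phi_r(x)=r^{-1}\phi(x/r)$, so that $\sum_m\phi_r(m-x)=1$ for all $x$. Put
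\[
\bar Y(x,s)=\sum_m\phi_r(m-x)(Y_k-Z_1)(m,s),\qquad Z=|\nabla Y_k|+|Z_1|+|Z_2| .
\]
Differentiate, insert \eqref{transp}, and sum by parts. We have $\phi_r'=O(r^{-2})$ and
\[
\sum_{m'\le m}\phi_r'(m'-x)=\phi_r(m-x)+O(r^{-2}),
\]
where the left side vanishes for $|m-x|>Cr$. So the two terms containing $Y_k$ cancel to leading order, and
\[
|(\partial_s+v_k\partial_x)\bar Y(x,s)|\le C\sum_{|m-x|\le Cr}\big(r^{-2}Z+r^{-1}|Q|\big)(m,s).
\]

Set $x=n-v_k(t-s)$ for $0\le s\le t$, and sum over the $O(t)$ admissible $n$. For large $t$ all sites involved satisfy $|m-v_ks|\ge\gamma t$, so they lie in $\Sigma_s$. Each site is counted $O(r)$ times. By Lemma~\ref{lemEq} the sum is at most $C(r^{-1}\sqrt t+1)\eps(s)\le C\eps(s)$. Hence
\[
\sum_n|\bar Y(n,t)-\bar Y(n-v_kt,0)|\le C\int_0^t\eps(s)\,ds=o(t).
\]

It remains to remove the averaging. We have
\[
|\bar Y(x,s)-Y_k(\lfloor x\rfloor,s)|\le C\sum_{|m-x|\le Cr}Z(m,s).
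\]
The sum of these errors over $n$ is at most $Cr\sqrt t$ times the $\ell^2$ norm of $Z(\cdot,s)$ on $|m-v_ks|\ge\gamma t$. At $s=t$ this norm is $O(\eps(t))$. At $s=0$ it is the tail of a fixed $\ell^2$ sequence. Both errors are $o(t)$.
\end{proof}

\section{The limiting lattice}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By a diagonal argument it suffices to show, for each $\eps>0$, that only $o(t)$ sites $|n|\le Ct$ have $\err(n,t)>\eps$. Suppose that there are at least $c\,t_\nu$ such sites, for some $c>0$ and $t_\nu\to\infty$.

The set $\cV$ is compact and has measure zero. So for small $\gamma$ and large $\nu$, fewer than $c\,t_\nu/2$ sites have $n/t_\nu$ within $2\gamma$ of $\cV$. Construct $f_k$ and $Y_k$ for this $\gamma$. By Theorem~\ref{thmTrans} we can choose $n_\nu$ among the remaining sites such that $\err(n_\nu,t_\nu)>\eps$ and, with $n_{k,\nu}=\lfloor n_\nu-v_kt_\nu\rfloor$,
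\begin{equation}\label{Ygood}
Y_k(n_\nu,t_\nu)-Y_k(n_{k,\nu},0)\to0\qquad\text{for all }k .
\end{equation}
Along a subsequence we are in the situation of Section~\ref{secRay}, with $\eta\notin\cV$ and $z_\eta\notin\bigcup_kI_k$.

Put $\varphi_k=Rf_k'+\frac12R'f_k$. Then $\varphi_k(E_k)=1$ and $\varphi_k/\sR=(\sR f_k)'$. Integration by parts gives
\[
\bv{\Psi/\sR}{\varphi_k}=-\bv{\sR\partial_z\Psi}{f_k}=Y_{k,q}-Y_k+\bv{\sR(\Gamma-\Gamma_q)}{f_k}.
\]
The background term $Y_{k,q}$ is constant by \eqref{dXi}, because $\sR M_q$ is a real polynomial. The last term tends to zero at $(n_{k,\nu},0)$. At $(n_\nu,t_\nu)$ its limit is given by \eqref{GammaJ}. So \eqref{Ygood} means that
\begin{equation}\label{edge}
\Big\langle\frac{\Psi_\nu-\Psi(\cdot,n_{k,\nu},0)}{\sR},\varphi_k\Big\rangle\to\int(s_J-s_{J_q})\frac{\varphi_k\,dx}{\sR}.
\end{equation}

If $E_k>z_\eta$, then $n_{k,\nu}\to+\infty$ and $\cD_\eta[\varphi_k]=0$. If $E_k<z_\eta$, then $n_{k,\nu}\to-\infty$ and $2\cD_\eta[\varphi_k]=\bv{(\Lambda_--\Lambda_+)/\sR}{\varphi_k}$. Furthermore, $\int\kappa_\nu\varphi_k/\sR\,dx=0$ and $\bv{W_n/R}{\varphi_k}=-W_n(E_k)/R'(E_k)$. Inserting Lemma~\ref{lemInit} into \eqref{edge}, we see that
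\begin{multline}\label{master}
\Big\langle\frac{\Psi_\nu-\Lambda_+}{\sR},\varphi\Big\rangle=\int(s_J-s_{J_q}+2\kappa_\nu)\frac{\varphi\,dx}{\sR}+2\cD_\eta[\varphi]\\
+2\sum_k\frac{\varphi(E_k)}{R'(E_k)}W_{n_{k,\nu}}(E_k)+o(1)
\end{multline}
holds for each $\varphi=\varphi_k$. By Theorem~\ref{thmReg} it also holds when $\varphi$ vanishes at all band edges. Hence it holds for every smooth $\varphi$, since all distributions involved have compact support.

Take $\varphi=p_\ell$. By (A1) the left side is minus the coefficient of $z^{-1}$ in $p_\ell(\Psi_\nu-\Lambda_+)/\sR$ at infinity. This is $0$ for $\ell\ge1$. For $\ell=0$ it is $(X_q-X)(n_\nu,t_\nu)$, by \eqref{Psiinf}. By \eqref{DeltaD} and the continuity of $\Delta_\ell$ at $z_\eta$, the right side is
\[
\cA_\ell(J)-\cA_\ell(J_q)-\delta_\ell(n_\nu,t_\nu)+o(1),
\]
up to the term $2\int\kappa_\nu\zeta_\ell$. That term is an integer for $\ell\ge1$ and zero for $\ell=0$.

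Compare with \eqref{limlat}. The equations for $\ell\ge1$ give $J_l(n_\nu,t_\nu)\to J$. The one for $\ell=0$ then gives $(X-X_l)(n_\nu,t_\nu)\to0$. So $\err(n_\nu,t_\nu)\to0$, a contradiction.
\end{proof}

\begin{remark}\label{remSz}\rm
Suppose that $\tau|R|^{-1/2}$ is locally integrable, as it is for short-range data. By \eqref{dom}, formula \eqref{reg0} then remains valid for $f=\varphi_k/R$. Using it at $(n_\nu,t_\nu)$ and at $(n_{k,\nu},0)$ gives \eqref{edge} for every sequence with $\eta\notin\cV$. Hence $\err\to0$ uniformly for $n/t$ in compact sets disjoint from $\cV$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Let $N_0$ be the common period of the elements of $\cT$, and let $l_j=4^jN_0$ for $j\ge1$. We will choose $N_j\in N_0\Z$ with $N_{j+1}\ge10N_j$ and $N_j\ge jl_j$. Add $c/l_j$ to $b_q(n,0)$ on each block $N_j<n\le N_j+l_j$, where $0<c\le1$. This perturbation is square summable.

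Across each block $W_n(E_0)$ changes by $c\,\bar w$, where $\bar w\ne0$ is the mean of $\prod_i(E_0-\mu_i(n))$ over a period. The numbers $p_1(E_0),\dots,p_g(E_0)$ do not all vanish. So we can fix $c$ such that
\[
\mathbf y=-2c\,\bar w\,\big(p_\ell(E_0)/R'(E_0)\big)_{\ell=1}^g\notin\Z^g .
\]

Consider two solutions of norm at most $\|H_q\|+1$ whose data agree for $|n-N|\le N/2$. By Gronwall's inequality in an exponentially weighted supremum norm, they differ by at most $C\E^{C_1t-N/4}$ for $|n-N|\le N/4$. Fix $V>8C_1+16\max_k|v_k|$ so large that $z_{V+v_0}<-\|H_q\|-1$. Then $V+v_0\notin\cV$. Put
\[
t_j=N_j/V,\qquad n_j=N_j+\lfloor v_0t_j\rfloor,\qquad n_j'=n_j+2l_j .
\]
If $N_j$ is large, the solution near $(n_j,t_j)$ is close to the one generated by the $j$-th block alone. Up to translation, that solution does not depend on $N_j$. By Lemma~\ref{lemProp}(iii) with $\eta=v_0$, its limit points along the ray lie in $\cT$ and so are $N_0$-periodic. We may therefore take $N_j$ so large that $\dist(H(n_j,t_j),H(n_j',t_j))\le1/j$.

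Now compare \eqref{defdelta} at $(n_j,t_j)$ and $(n_j',t_j)$ for large $j$. The term $\Delta_\ell$ vanishes at both points. For $k\ge1$ both indices of $W$ lie between the $j$-th block and the next. For $k=0$ they enclose the $j$-th block. So the Abel coordinates of $J_l(n_j',t_j)$ and $J_l(n_j,t_j)$ differ by $\mathbf y$. Hence $\err(n_j,t_j)+\err(n_j',t_j)\not\to0$, while $n_j/t_j$ and $n_j'/t_j$ tend to $V+v_0$.
\end{proof}

\section{Conclusion}

A square summable perturbation shifts the phase of a finite-gap Toda lattice in two ways. Solitons and radiation produce a self-similar shift, encoded in $\Tr$. The long waves at the band edges produce a shift which is linear in $\log(a/a_q)$ and $b-b_q$ and which travels without change of shape. For short-range data the second effect reduces to constants, so that a function of $n/t$ suffices.

Our argument uses compactness and gives no rate. It does not describe the solution on the exceptional set, which contains the solitons. It would be interesting to know whether the convergence is uniform away from $\cV$ for perturbations of size $O(|n|^{-\alpha})$ with $\alpha>\frac12$.

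\appendix

\section{Boundary values}\label{secA}

We use the following classical facts. In (A1) the functions may take values in $\ell^1$ or $\ell^2$, and they need only be defined near the support of $f$.

\smallskip\noindent(A1) \cite[Sect.~3.1]{Ho} If $\|F\|\le C_0y^{-N}$, then $F$ has a distributional boundary value, and $\|\bv Ff\|\le CC_0\|f\|_{C^{N+1}}$. If a sequence with this bound converges pointwise, it converges locally in the norm $\sup y^{N+1}\|F\|$, so its boundary values converge. If $\bv F\cdot$ vanishes on an interval, then $F$ continues across that interval by reflection. In particular, if $F$ is meromorphic at infinity and real for large real $z$, then $F(z)-\bv F{(\cdot-z)^{-1}}$ is a polynomial.

\smallskip\noindent(A2) Functions which are holomorphic in a disc and bounded there by $C|y|^{-N}$ are locally uniformly bounded. This follows from the mean value inequality for $|F|^{1/(2N)}$.

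\smallskip\noindent(A3) Let $m$ be Herglotz with $|m(\I)|\le C$. Then $\int_I|m(x+\I y)|^pdx$ is uniformly bounded for $0\le y\le1$, if $I$ is bounded and $0<p<1$ (Kolmogorov's inequality, \cite[Chap.~III]{Ga}). Let $m_\nu\to m\not\equiv0$ locally uniformly. Applying the inequality to $m_\nu$ and $-1/m_\nu$ shows that $\log|m_\nu|\to\log|m|$ weakly in $L^2(I)$. Moreover, for continuous $w\ge0$,
\[
\limsup_\nu\int_Iw\log\im m_\nu\,dx\le\int_Iw\log\im m\,dx .
\]
This is the semicontinuity of entropy \cite[Sect.~5]{KS}.

\smallskip\noindent(A4) If two Jacobi operators of bounded norm agree within distance $r$ of the site $m$, then
\[
|(f(K)-f(K'))(m,m')|\le C\|f\|_{C^2}(1+r)^{-2}\qquad\text{for }|m-m'|\le1 .
\]
Indeed, the difference vanishes for polynomials of degree less than $r$, and Jackson's theorem applies.

\section{Two lemmas on the isospectral torus}\label{secB}

The first lemma uses the description of $\cT$ by matrix polynomials, as in \cite{Mu}. For $K\in\cK$ let $P_K$, $D_K$ be given by \eqref{PD} at $n=0$. Let $d(K)$ be the $L^2$ norm of $D_K$ on the circle $|z|=\|H\|+1$.

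\begin{lemma}\label{lemTorus}
The set $\{P_J:J\in\cT\}$ is a compact smooth manifold on which Abel's map is smooth. For every $K\in\cK$ there is a $J\in\cT$ such that $|a_K(m)-a_J(m)|+|b_K(m)-b_J(m)|\le C_md(K)$ for all $m$.
\end{lemma}

\begin{proof}
Every $P_K$ lies in the affine space of real traceless matrix polynomials with
\[
P_{11}=\sR+O(z^{g-1}),\qquad P_{12}=2z^g+O(z^{g-1}),\qquad\deg P_{21}\le g .
\]
This space has dimension $3g+1$. The map $\Pi(P)=P_{11}^2+P_{12}P_{21}-R$ sends it to the polynomials of degree at most $2g$. Its differential is
\[
2P_{11}\,dP_{11}+P_{21}\,dP_{12}+P_{12}\,dP_{21}.
\]
This is onto at each $P_J$. Indeed, $P_{11}$ and $P_{21}$ cannot both vanish at $\mu_j$, since $R$ has simple zeros. So the first two terms take arbitrary values at $\mu_1,\dots,\mu_g$, and the last term supplies all multiples of $P_{12}$.

Thus $\Pi^{-1}(0)$ is a $g$-dimensional manifold near $\{P_J\}$. By invariance of domain $\{P_J\}$ is open in it. By \eqref{PJ} the points $(\mu_j,\sigma_j\sR(\mu_j))$ of the spectral curve depend smoothly on $P$. This proves the first claim.

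The function $d$ is continuous on $\cK$ and vanishes only on $\cT$. So it is enough to consider $K$ close to $\cT$. From $(P_K+D_K)^2=R$ we get $\Pi(P_K)=O(d(K))$. The implicit function theorem gives $J\in\cT$ with $P_K-P_J=O(d(K))$. Hence each Laurent coefficient of $M_K-M_J$ at infinity is $O(d(K))$. Finally, $m_\pm=(\pm M_{11}-1)/M_{12}$. The continued fractions of $m_\pm$ express each $a(m)$ and $b(m)$ as a smooth function of finitely many of these coefficients.
\end{proof}

The second lemma identifies $v_k$ as the transport velocity.

\begin{lemma}\label{lemCob}
In a disc about $E_k$ there are matrices $S_1(z,J)$, $S_2(z,J)$ and a scalar $\lambda(z)$, holomorphic in $z$, real for real $z$, and smooth in $J\in\cT$, such that along every solution in $\cT$
\[
B_z+v_kA^{-1}A_z=\nabla_BS_1+\nabla_AS_2+\lambda P .
\]
\end{lemma}

\begin{proof}
Let $w=\sqrt{z-E_k}$ be the local coordinate on the spectral curve. By \cite[Sect.~2]{KT} or \cite[Sect.~13.2]{Te}, the Baker--Akhiezer function is, up to a factor independent of $(n,t)$,
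\[
e(w,J(n,t))\exp\big(n(\omega_1^0+w\,\omega_1(z))+t(\omega_2^0+w\,\omega_2(z))\big).
\]
Here $\omega_i^0$ are constants, $d(w\omega_1)=\zeta_0$, and $d(w\omega_2)=\Omega_0$. The theta quotient $e(w,J)$ is holomorphic in $w$ and smooth in $J$. It has simple zeros at the Dirichlet divisor of $J$ and no others. The values at $\pm w$ are the two Weyl solutions. Since $p_0(E_k)\ne0$,
\[
\omega_1(E_k)\ne0,\qquad\omega_2(E_k)+v_k\omega_1(E_k)=0 .
\]

Let $\mathbf e(w,J)$ be the corresponding vector solution at $(n,t)=(0,0)$. Define
\[
\big(\mathbf e(w),\mathbf e(-w)\big)=\cC\begin{pmatrix}1&1\\w&-w\end{pmatrix},\qquad
N=\begin{pmatrix}0&1\\z-E_k&0\end{pmatrix}.
\]
The matrix $\cC$ is even in $w$ and holomorphic in $z$. It is invertible, because
\[
\det\cC=\pm\frac{\sR}{2w}\,\frac{e(w)e(-w)}{\prod_j(z-\mu_j)}
\]
has no zeros near $E_k$. The Lax equations become
\[
A\,\cC=\E^{\omega_1^0}\cC(n+1)\,\E^{\omega_1N},\qquad B\,\cC=\dot\cC+\cC\,(\omega_2^0+\omega_2N).
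\]
Also $\cC N\cC^{-1}=\pm wM$ is a holomorphic scalar multiple of $P$.

Differentiate the Lax equations in $z$. With $S_0=\cC_z\cC^{-1}$ we obtain
\[
B_z+v_kA^{-1}A_z=\nabla_BS_0+v_k\nabla_AS_0+\cC\,U\,\cC^{-1},
\]
where
\[
U=(\omega_2N)_z+v_k\int_0^1\E^{-s\omega_1N}(\omega_1N)_z\,\E^{s\omega_1N}ds
\]
is traceless and independent of $J$. At $z=E_k$ the matrices $\E^{s\omega_1N}$ are upper triangular and unipotent, so conjugation by them preserves the lower left entry. Hence
\[
U_{21}(E_k)=\omega_2(E_k)+v_k\omega_1(E_k)=0 .
\]

In terms of the matrix units $e_{ij}$,
\[
N=e_{12}+(z-E_k)e_{21},\quad[N,\sigma_3]=-2e_{12}+2(z-E_k)e_{21},\quad[N,e_{21}]=\sigma_3 .
\]
It follows that $U=\lambda_0N+[N,U_1]$ with holomorphic $\lambda_0$ and $U_1$.

Let $\phi(s)=(\E^{-\omega_1s}-1)/s$. The operator $\phi(\ad N)$ is invertible near $E_k$, because $\ad N$ is nilpotent at $E_k$ and $\phi(0)\ne0$. With $U_2=\phi(\ad N)^{-1}U_1$ we have
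\[
\nabla_A(\cC U_2\cC^{-1})=\cC\big(\E^{-\omega_1N}U_2\E^{\omega_1N}-U_2\big)\cC^{-1}=\cC[N,U_1]\cC^{-1}.
\]
So the identity holds with $S_1=S_0$ and $S_2=v_kS_0+\cC U_2\cC^{-1}$. Since $A$, $B$, $P$ are real for real $z$, we may replace $S_i(z)$ by $\frac12(S_i(z)+\overline{S_i(\bar z)})$, and likewise $\lambda$.
\end{proof}

\end{document}
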